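\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scalar}[1]{\langle #1\rangle}
\title{Global regularity for a hyperdissipative Navier--Stokes system beyond the shell model threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
  We prove global regularity for the Navier--Stokes system with
  dissipation $|k|^{(d+2)/2}/g(|k|)$, under the usual monotonicity
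  assumptions, whenever $\int^\infty\frac{\log\log s}{s\,g(s)}\,ds=\infty$.
  This weakens the condition of Barbato, Morandin and Romito, which is
  optimal for shell models. The gain comes from the transport of vorticity.
\end{abstract}

\section{Introduction}

Fix $d\geq3$. We study the system
\begin{equation}\label{e:ns}
  \begin{cases}
    \partial_t u+(u\cdot\nabla)u+\nabla p+D_0^2u=0,\\
    \Div u=0,\\
    u(0)=u_0,
  \end{cases}
\end{equation}
either for periodic fields with zero mean on $[0,2\pi]^d$, or on $\R^d$.
The operator $D_0$ is a Fourier multiplier with an even symbol $m\geq0$,
and \emph{smooth} means that all $H^s$ norms are finite. We suppose that
\begin{equation}\label{e:lower}
  m(k)\geq c\,\frac{|k|^{\frac{d+2}4}}{G(|k|)},
\end{equation}
with $c>0$ and $G:[0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{e:mono}
  G\text{ is non--decreasing},\qquad
  s^{-\frac{d+2}4}G(s)\text{ is eventually non--increasing}.
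\end{equation}
For bounded $G$, global regularity goes back to Lions \cite{Lio}.
Tao \cite{Tao09} obtained it when $\int^\infty ds/(sG(s)^4)=\infty$, and
conjectured that
\begin{equation}\label{e:bmr}
  \int_1^\infty\frac{ds}{s\,G(s)^2}=\infty
\end{equation}
is enough. Barbato, Morandin and Romito \cite{BMR} proved the conjecture by
reducing \eqref{e:ns} to a shell model. To our knowledge \eqref{e:bmr} has
remained the weakest condition known to give regularity for all smooth data.

Condition \eqref{e:bmr} is regarded as optimal for general non--linearities
with the same scaling and the same energy identity, such as the averaged
ones of \cite{Tao16}; see the introduction of \cite{BMR}. For the shell
model of \cite{BMR} it is indeed necessary (Appendix~\ref{s:shell}). Our
main result is that the true non--linearity allows a weaker dissipation.

\begin{theorem}\label{t:main}
  Let $d\geq3$. Assume \eqref{e:lower}, \eqref{e:mono}, the bound
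  $m(k)\leq C(1+|k|)^{\frac{d+2}4}$, and
  \begin{equation}\label{e:new}
    \int_3^\infty\frac{\log\log s}{s\,G(s)^2}\,ds=\infty.
  \end{equation}
  Then the solution of \eqref{e:ns} starting from any smooth divergence
  free $u_0$ is smooth for all times.
\end{theorem}

For instance, let $d=3$ and let the symbol of $D_0^2$ be, for large $|k|$,
\[
  \frac{|k|^{5/2}}{\log|k|\,(\log\log|k|)^{b}}.
\]
Then \eqref{e:bmr} requires $b\leq1$, while Theorem~\ref{t:main} covers
$b\leq2$. The upper bound on $m$ only says that the dissipation is nowhere
stronger than critical. It is not among the assumptions of
\cite[Theorem 1.1]{BMR}, but it holds for the model symbol
$|k|^{(d+2)/4}/G(|k|)$. It can be dropped for radial non--decreasing symbols
of polynomial growth (Remark~\ref{r:upper}).

The method is quantitative, and applies also when a power of $|k|$ is
missing from the dissipation.

\begin{theorem}\label{t:power}
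  Let $d\geq3$ and $\theta\in(0,1]$. There are $c_\star=c_\star(d)>0$ and
  $\epsilon_0=\epsilon_0(d,\theta)>0$ with the following property. If
  $0<\epsilon\leq\epsilon_0$, $D_0^2=(-\Delta)^{\frac{d+2}4-\epsilon}$,
  and $u_0$ is a smooth divergence free field with
  \[
    \|u_0\|_{L^2}\leq\frac{c_\star}\epsilon\log\frac1\epsilon,
    \qquad
    \|u_0\|_{\dot H^\theta}\leq2^{\theta/\epsilon},
  \]
  then the solution of \eqref{e:ns} is smooth for all times.
\end{theorem}

In $\R^3$, regularity below the critical order with an $\epsilon$ depending
on the size of the datum was proved by Colombo, De Lellis and Massaccesi
\cite{CDM} for data in $H^1$. Colombo and Haffter \cite{CH} proved it, with
an explicit $\epsilon$, for data in $H^\theta$. For smooth data of large
size $\Lambda$ in $H^\theta$, Theorem~\ref{t:power} allows $\epsilon$ of
order $\Lambda^{-1}\log\Lambda$. The shell model can blow up already when
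$\epsilon$ is of order $\Lambda^{-1}$.

The proof has two ingredients. The first is a Gaussian version of the tail
of the energy, which we follow backwards in time from a moment when energy
has reached a high frequency. Informally, with $g=G^2$, it shows that a
packet of $L^2$ norm $a$ loses an amount of order $1/g(2^n)$ of its norm in
crossing the $n$-th dyadic shell. This accounts for \eqref{e:bmr}.

The second ingredient multiplies the loss by $\log R$, where $R=a\,g(2^n)$
is the Reynolds number of the packet. A packet at frequency $N$ carries
vorticity on a volume at least of order $N^{-d}$. If almost all of its
energy moves on to finer scales, the fluid in this volume has to lose almost
all of its vorticity, because incompressibility prevents it from following
the packet. Strain reduces vorticity at most at an exponential rate. So the
packet either leaves energy behind, or stays at frequency $N$ for about
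$\log R$ turnover times, and dissipates meanwhile.

The closest antecedent of this idea that we know is due to Chae and Wolf
\cite{CW}. They exclude concentration of energy at points for the Euler
equations, assuming a Type~I bound on $\|\nabla u\|_{L^\infty}$. No such
bound is available here, and we control the strain only along most
trajectories, in the spirit of Crippa and De Lellis \cite{CDL}. Our
estimates of filtered stresses follow Constantin, E and Titi \cite{CET}.
Recursive inequalities for tails of the energy are the framework of
\cite{BMR}.

We do not obtain regularity for all data with a fixed $\epsilon>0$, and we
do not know whether \eqref{e:new} is optimal. Our argument does not apply
to the Leray $\alpha$--models also treated in \cite{BMR}, whose vorticity
is not transported.

Section~\ref{s:tails} collects the estimates that rely on the energy alone.
Section~\ref{s:vorticity} contains the logarithmic gain, in the form of a
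recursive inequality, and Section~\ref{s:iteration} derives the two theorems
from it. The example for the shell model is in Appendix~\ref{s:shell}.

\section{From the equation to the tails of the energy}\label{s:tails}

\subsection{The setting}

We set
\[
  \alpha=\frac{d+2}2\geq\frac52,\qquad L=D_0^2,\qquad\mu=m^2,
\]
and we always assume that $\mu$ has polynomial growth. We write $\|\cdot\|$
and $\scalar{\cdot,\cdot}$ for the norm and the scalar product of $L^2$.
Fourier coefficients are normalized by $\|u\|^2=\sum_k|u_k|^2$, where
$k\in\Z^d\setminus\{0\}$. On $\R^d$ sums over $k$ are to be read as
integrals, and nothing else changes. The projections on $|k|\leq K$ and
$|k|>K$ are $P_{\leq K}$ and $P_{>K}$, and cut--off frequencies are always
at least $1$. From now on $c$, $C$ and the numbered constants are positive
and depend only on $d$.

We use the standard local theory, see \cite[Section 3.2]{MB} and
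\cite[Theorem A.1]{BMR}. A smooth $u_0$ gives a unique smooth solution on a
maximal interval $[0,T_\star)$, and $\|u(t)\|\leq\|u_0\|$. Moreover
$T_\star=\infty$ if the $H^{d+2}$ norm of $u$ is bounded on $[0,T_\star)$.
The underlying estimate is
\begin{equation}\label{e:tame}
  |\scalar{\nabla^n((u\cdot\nabla)u),\nabla^nu}|
    \leq C(n,d)\|\nabla u\|_{L^\infty}\|\nabla^nu\|^2,\qquad n\geq1.
\end{equation}
For $a>0$ the field $a^{-1}u(t/a,x)$ solves \eqref{e:ns} with $\mu/a$ in
place of $\mu$. We refer to this operation as \emph{rescaling by $a$}.

\begin{definition}
  The dissipation has \emph{strength $\nu$ up to $K$} if
  \[
    \mu(k)\geq\nu\min\{|k|,K\}^\alpha\qquad\text{for all }k.
  \]
\end{definition}

This property is preserved when $\nu$ or $K$ is decreased.

\subsection{The Gaussian tails}

\begin{definition}
  The \emph{tail} of $u$ at frequency $K$ and its dissipation are
  \[
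    E_K(t)=\sum_k\bigl(1-e^{-|k|^2/K^2}\bigr)|u_k(t)|^2,\qquad
    W_K(t)=\sum_k\bigl(1-e^{-|k|^2/K^2}\bigr)\mu(k)|u_k(t)|^2.
  \]
  The \emph{amplitude} at frequency $K$ is
  $A(K)=\sup_{0\leq t<T_\star}E_K(t)^{1/2}$.
\end{definition}

Both $E_K$ and $A(K)$ are non--increasing in $K$, and $A(K)\leq\|u_0\|$.
From $\frac12\min\{1,x\}\leq1-e^{-x}\leq\min\{1,x\}$ we get
\begin{gather}
  \|P_{>K}u\|^2+K^{-2}\|\nabla P_{\leq K}u\|^2\leq2E_K,\label{e:tail1}\\
  E_{6K}\leq\|P_{>K}u\|^2+\tfrac1{18}E_K.\label{e:tail2}
\end{gather}

\begin{lemma}\label{l:flux}
  There is $C_1$ such that
  \begin{equation}\label{e:flux}
    |E_K'+2W_K|\leq C_1K^\alpha E_K^{3/2}.
  \end{equation}
  In particular, if $0\leq t\leq T<T_\star$ and $E_K(T)>0$, then
  \begin{equation}\label{e:back}
    E_K(t)^{-1/2}\leq E_K(T)^{-1/2}+C_1K^\alpha(T-t).
  \end{equation}
\end{lemma}
\begin{proof}
  Let $\Gamma$ be the multiplier with symbol $e^{-|k|^2/(2K^2)}$, so that
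  $E_K=\|u\|^2-\|\Gamma u\|^2$, and let
  $\Theta=\Gamma(u\otimes u)-\Gamma u\otimes\Gamma u$. Subtracting the
  energy balances of $u$ and $\Gamma u$, and using $\Div\Gamma u=0$, we find
  \[
    E_K'+2W_K=-2\int\Theta:\nabla\Gamma u\,dx.
  \]
  Since $\Gamma$ is the convolution with a probability density, $\Theta(x)$
  is a covariance matrix (an observation familiar in large eddy simulation
  \cite{VGK}). Hence $\int|\Theta|\leq\int\operatorname{tr}\Theta=E_K$. By
  the Cauchy--Schwarz inequality,
  \[
    \|\nabla\Gamma u\|_{L^\infty}
      \leq C\Bigl(\sum_k\frac{|k|^2}{e^{|k|^2/K^2}-1}\Bigr)^{1/2}E_K^{1/2}
      \leq CK^\alpha E_K^{1/2}.
  \]
  This proves \eqref{e:flux}. It follows that
  $(E_K^{-1/2})'\geq-C_1K^\alpha$, which we integrate backwards from $T$.
\end{proof}

\subsection{Decay of the amplitude and regularity}

The next lemma expresses the loss due to dissipation alone. It corresponds
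to the mechanism of \cite{Tao09,BMR}.

\begin{lemma}[halving]\label{l:halving}
  There is $C_2\geq3$ with the following property. Let $a,\nu>0$ and
  $\ell\geq C_2(1+a/\nu)$. Assume that the dissipation has strength $\nu$
  up to $2^\ell K$, that $A(K)\leq a$, and that $E_K(0)\leq a^2/10$. Then
  $A(2^\ell K)\leq a/2$.
\end{lemma}
\begin{proof}
  Let $K'=2^\ell K$ and suppose that $E_{K'}(T)>a^2/4$ for some $T$. Put
  $s(N)=(C_1aN^\alpha)^{-1}$. For $K\leq N\leq K'$, inequality
  \eqref{e:back} gives $E_N(t)\geq a^2/9$ at all $t\in[0,T]$ with
  $T-t\leq s(N)$. The choice $N=K$ shows that $T>s(K)$.

  Let $6K\leq N\leq K'$ and $t=T-s(N)$. By \eqref{e:tail2},
  $\|P_{>N/6}u(t)\|^2\geq a^2/18$, so that
  \[
    W_K(t)\geq\frac\nu2\Bigl(\frac N6\Bigr)^\alpha\frac{a^2}{18}
      =\frac{c\,\nu a}{T-t}.
  \]
  We integrate over $s(K')\leq T-t\leq s(6K)$ and use \eqref{e:flux}:
  \[
    c\,\nu a\log\frac{2^\ell}6
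      \leq2\int_{T-s(K)}^TW_K\,dt
      \leq a^2+C_1K^\alpha a^3s(K)=2a^2.
  \]
  This is impossible if $C_2$ is large.
\end{proof}

To prove regularity it suffices to find one high frequency at which the
Reynolds number is small.

\begin{lemma}\label{l:criterion}
  Let $q=d+2$. There is $c_3\in(0,1)$ such that $T_\star=\infty$ if, for
  some $K$ and some $\nu>0$,
  \[
    \mu(k)\geq\nu K^\alpha\ \text{ for }|k|>K,\qquad
    A(K)\leq c_3\nu,\qquad
    \|\nabla^qu_0\|\leq c_3\nu K^q.
  \]
\end{lemma}
\begin{proof}
  Put $\beta=c_3\nu$ and $y=K^{-2q}\|\nabla^qu\|^2$. By \eqref{e:tail1},
  $\|\nabla P_{\leq K}u\|^2\leq2K^2\beta^2$, and the modes $|k|\leq K$
  contribute at most $2\beta^2$ to $y$. Since $q>\alpha$, the
  Cauchy--Schwarz inequality gives
  $\|\nabla u\|_{L^\infty}\leq CK^\alpha(\beta+\sqrt y)$. Thus, by
  \eqref{e:tame},
  \[
    y'\leq CK^\alpha(\beta+\sqrt y)\,y-2\nu K^\alpha(y-2\beta^2).
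  \]
  At $y=4\beta^2$ the right--hand side equals
  $K^\alpha\beta^2\nu(12Cc_3-4)$, which is negative for small $c_3$. As
  $y(0)\leq\beta^2$, we have $y\leq4\beta^2$ on $[0,T_\star)$.
\end{proof}

\begin{remark}\label{r:upper}
  Suppose that $m$ is a non--decreasing function of $|k|$ of polynomial
  growth, and that the upper bound of Theorem~\ref{t:main} fails for every
  constant. Then $\nu_j=\mu(k_j)/|k_j|^\alpha\to\infty$ along a sequence
  with $|k_j|\to\infty$. Lemma~\ref{l:criterion} applies with $K=|k_j|$ and
  $\nu=\nu_j$ for large $j$, because $A\leq\|u_0\|$. So for such symbols
  Theorem~\ref{t:main} holds without the upper bound.
\end{remark}

\section{From the transport of vorticity to the recursive inequality}
\label{s:vorticity}

In this section we use the structure of the non--linearity. Fix the
exponents
\[
  \sigma=\frac1{8\alpha},\qquad\gamma=\frac\sigma{16},\qquad\eta=\frac\gamma4.
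\]

\begin{theorem}\label{t:step}
  There are $\kappa\in(0,1)$ and $R_0$, depending only on $d$, such that
  the following holds. Let $R\geq R_0$, $\ell=(\log R)^2$, $K\geq1$ and
  $K'=2^\ell K$. Assume that the dissipation has strength $1/R$ up to $K'$,
  and that
  \[
    \mu(k)\leq R^\eta(1+|k|)^\alpha,\qquad
    \|u_0\|\leq R^\eta,\qquad
    A(K)\leq1,\qquad
    E_K(0)\leq\tfrac1{10}.
  \]
  Then
  \[
    A(K')^2\leq1-\kappa\,\ell\,\frac{\log R}R.
  \]
\end{theorem}

The proof is by contradiction and is completed at the end of the section,
after three lemmas. Throughout the section we keep the assumptions of the
theorem, we set
\[
  M=\kappa\log R,\qquad\delta=\frac{M\ell}R,
\]
and we suppose that there is $T<T_\star$ with
\begin{equation}\label{e:contra}
  E_{K'}(T)>1-\delta.
\end{equation}
The constants $c$, $C$ will not depend on $\kappa$. The number $\kappa$ is
fixed in terms of them, and $R_0$ is chosen last. In particular we may
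assume $1\leq M\leq\log R$. We write $X\lessapprox Y$ for
$X\leq C(\log R)^CY$. Note that $2^\ell$ grows faster than any power of $R$.

\subsection{The choice of a time and of a frequency}

Define
\[
  H(t)=\sum_{|k|>K}\min\{|k|,K'\}^\alpha|u_k(t)|^2,
\]
so that $H\leq2RW_K$.

\begin{lemma}\label{l:select}
  At time $T$ we have
  \begin{equation}\label{e:left}
    \|P_{>K}P_{\leq K'/2}u(T)\|^2\leq3\delta.
  \end{equation}
  Moreover there are $t_0\in(0,T)$ and $N$, with
  $2^{\ell/4}K\leq N\leq(10M)^{1/\alpha}2^{\ell/2}K$ and
  $\tau:=T-t_0=10MN^{-\alpha}$, such that
  \begin{gather}
    \int_{t_0}^TW_K\,dt\leq\delta,\qquad
    \int_{t_0}^TH\,dt\leq2M\ell,\label{e:budget}\\
    \|P_{>2K}u(t_0)\|^2\geq\frac49,\qquad
    H(t_0)\leq N^\alpha,\qquad
    \int_{t_0}^TH^{1/\alpha}\,dt\leq C\tau N.\label{e:select}
  \end{gather}
\end{lemma}
\begin{proof}
  We have $E_K(T)-E_{K'}(T)\leq\delta$. For $K<|k|\leq K'/2$ the weight of
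  $|u_k|^2$ in this difference is at least $e^{-1/4}-e^{-1}>\frac13$. This
  proves \eqref{e:left}.

  Let $\tau_0=(2^{\ell/4}K)^{-\alpha}$ and $\tau_1=(2^{\ell/2}K)^{-\alpha}$.
  By \eqref{e:back} and \eqref{e:contra}, for large $R$ we have
  $E_{12K}(t)\geq\frac12$ at all $t\in[0,T]$ with $T-t\leq\tau_0$. Since
  $E_{12K}(0)\leq\frac1{10}$, it follows that $T>\tau_0$. By
  \eqref{e:tail2}, $\|P_{>2K}u\|^2\geq\frac12-\frac1{18}=\frac49$ on
  $[T-\tau_0,T]$. By \eqref{e:flux},
  \[
    2\int_{T-\tau_0}^TW_K\,dt
      \leq1-E_K(T)+C_12^{-\alpha\ell/4}\leq2\delta.
  \]
  So \eqref{e:budget} holds for every $t_0\in[T-\tau_0,T]$.

  Set $f(s)=H(T-s)$ and $\Phi(s)=sf(s)+s^{-1}\int_0^srf(r)\,dr$. By
  Fubini's theorem,
  \[
    \int_{\tau_1}^{\tau_0}\Phi(s)\,\frac{ds}s
      \leq2\int_0^{\tau_0}f(s)\,ds\leq4M\ell.
  \]
  As $\log(\tau_0/\tau_1)=\frac14\alpha\ell\log2\geq\frac25\ell$, there is
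  $\tau\in[\tau_1,\tau_0]$ with $\Phi(\tau)\leq10M$. Define $t_0=T-\tau$
  and $N^\alpha=10M/\tau$. Then $N$ lies in the stated range,
  $f(\tau)\leq N^\alpha$, and $\int_0^\tau rf(r)\,dr\leq\tau^2N^\alpha$.
  Since $\alpha>2$, H\"older's inequality yields
  \[
    \int_0^\tau f^{1/\alpha}\,dr
      \leq(\tau^2N^\alpha)^{\frac1\alpha}
        \Bigl(\int_0^\tau r^{-\frac1{\alpha-1}}\,dr\Bigr)^{\frac{\alpha-1}\alpha}
      =C\tau N.\qedhere
  \]
\end{proof}

\subsection{The filtered vorticity}

Let $Q=R^\sigma N$. Then $Q^\alpha=R^{1/8}N^\alpha$ and, for large $R$,
\[
  RK\leq N\leq Q\leq K'/2.
\]
Fix a smooth radial function $\psi:\R^d\to[0,1]$, equal to $1$ for
$|\xi|\leq\frac12$ and to $0$ for $|\xi|\geq1$. Denote by $S_Q$ the
multiplier with symbol $\psi(k/Q)$. We set
\[
  v=S_Qu,\qquad
  \omega_{ij}=\partial_iv_j-\partial_jv_i,\qquad
  \Xi=S_Q(u\otimes u)-v\otimes v.
\]
Then $\partial_tv+(v\cdot\nabla)v+\nabla S_Qp=-\Div\Xi-Lv$. Taking the
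antisymmetric part of the gradient, and summing over repeated indices, we
obtain
\begin{equation}\label{e:vort}
  (\partial_t+v\cdot\nabla)\omega_{ij}
    =-\partial_iv_h\,\omega_{hj}+\partial_jv_h\,\omega_{hi}
      +F^{(1)}_{ij}+F^{(2)}_{ij},
\end{equation}
where $F^{(1)}_{ij}=\partial_j\partial_h\Xi_{hi}-\partial_i\partial_h\Xi_{hj}$
and $F^{(2)}=-L\omega$. Matrices are measured in the Hilbert--Schmidt norm.

The natural size of a vorticity with unit energy at frequency $N$ is
$N^\alpha$, on a volume $N^{-d}$. In these units the next lemma says that
the total strain is of order $M$, while the sources and the final vorticity
are smaller than a negative power of $R$.

\begin{lemma}\label{l:errors}
  The following estimates hold:
  \begin{gather}
    \|\nabla v(t_0)\|\leq CN,\qquad
    \int_{t_0}^T\|\nabla v\|\,dt\leq CMN^{-d/2},\label{e:strain}\\
    \|\omega(T)\|_{L^\infty}\lessapprox R^{-3/8}N^\alpha,\label{e:final}\\
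    \int_{t_0}^T\|F^{(1)}\|_{L^1}\,dt
      \lessapprox R^{-\sigma/4}N^{\alpha-d},\label{e:F1}\\
    \int_{t_0}^T\|LP_{\leq Q}u\|\,dt\lessapprox R^{-3/8},\qquad
    \int_{t_0}^T\|F^{(2)}\|\,dt\lessapprox R^{-1/4}N^{\alpha-d/2}.\label{e:F2}
  \end{gather}
\end{lemma}
\begin{proof}
  We shall use the identities $\alpha-1=d/2$ and $2-\alpha=\alpha-d$. Let
  $Z=\|\nabla P_{\leq Q}u\|$. By \eqref{e:tail1} and H\"older's inequality,
  \[
    \|\nabla v\|^2\leq Z^2
      \leq2K^2+H^{2/\alpha}\|P_{>K}u\|^{2-4/\alpha}
      \leq2K^2+2H^{2/\alpha}.
  \]
  Since $K\leq N$ and $\tau N=10MN^{-d/2}$, \eqref{e:strain} follows from
  \eqref{e:select}. By \eqref{e:budget} we also have
  \begin{equation}\label{e:Z2}
    \int_{t_0}^TZ^2\,dt
      \leq2\tau K^2+2\tau^{1-2/\alpha}(2M\ell)^{2/\alpha}
      \lessapprox N^{2-\alpha}.
  \end{equation}

  Bernstein's inequality, \eqref{e:tail1} and \eqref{e:left} give
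  $\|\omega(T)\|_{L^\infty}\leq C(K^\alpha+Q^\alpha\delta^{1/2})$, which
  implies \eqref{e:final}.

  To estimate $\Xi$, write $u=u^\flat+u^\sharp$ with
  $u^\flat=P_{\leq Q/4}u$. Then $\|u^\sharp\|^2\leq CQ^{-\alpha}H$. The part
  of $\Xi$ quadratic in $u^\flat$ vanishes, because $S_Q$ fixes both
  $u^\flat$ and $u^\flat\otimes u^\flat$. The part quadratic in $u^\sharp$
  has $L^1$ norm at most $C\|u^\sharp\|^2$. If $\rho_Q$ is the kernel of
  $S_Q$ on $\R^d$, the mixed terms are
  \[
    \int_{\R^d}\rho_Q(y)\bigl(u^\flat(x-y)-u^\flat(x)\bigr)
      \otimes u^\sharp(x-y)\,dy
  \]
  and its transpose. Their $L^1$ norm is at most $CQ^{-1}Z\|u^\sharp\|$.
  The spectrum of $\Xi$ lies in $|k|\leq2Q$, hence
  \[
    \|F^{(1)}\|_{L^1}\leq CQ^2\|\Xi\|_{L^1}
      \leq C\bigl(Q^{2-\alpha}H+Q^{1-\alpha/2}ZH^{1/2}\bigr).
  \]
  By \eqref{e:budget} and \eqref{e:Z2}, the time integral is
  $\lessapprox Q^{2-\alpha}+(QN)^{1-\alpha/2}$. As
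  $\frac\alpha2-1\geq\frac14$, we get \eqref{e:F1}.

  Finally, we split at frequency $K$ and use the upper bounds on $\mu$ and
  $\|u_0\|$:
  \[
    \|LP_{\leq Q}u\|\leq CR^{2\eta}K^\alpha+C(R^\eta Q^\alpha W_K)^{1/2}.
  \]
  By \eqref{e:budget}, the time integral is at most
  \[
    CR^{2\eta}\tau K^\alpha+C(R^\eta Q^\alpha\tau\delta)^{1/2}
      \lessapprox R^{2\eta-\alpha}+R^{\frac12(\eta+\frac18-1)}
      \leq2R^{-3/8}.
  \]
  Since $\|F^{(2)}\|\leq CQ\|LP_{\leq Q}u\|$ and $\sigma<\frac18$, this
  proves \eqref{e:F2}.
\end{proof}

\subsection{The volume occupied by the vorticity}

Consider the set
\[
  \Omega=\{x:|\omega(t_0,x)|>R^{-\gamma}N^\alpha\}.
\]
The vorticity outside $\Omega$ is too weak for its energy to leave the
frequencies below $Q$ before time $T$. Hence $\Omega$ carries a definite
part of the energy, and cannot be small.

\begin{lemma}\label{l:volume}
  There is $c_4$ such that $|\Omega|\geq c_4N^{-d}$ for large $R$.
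\end{lemma}
\begin{proof}
  Let $B=S_{Q/2}-S_{2K}$. Its symbol takes values in $[0,1]$, equals $1$
  for $2K\leq|k|\leq Q/4$, and vanishes unless $K<|k|<Q/2$. By
  \eqref{e:select},
  \begin{equation}\label{e:band}
    \scalar{u(t_0),Bu(t_0)}\geq\frac49-\Bigl(\frac{4N}Q\Bigr)^\alpha
      \geq\frac13.
  \end{equation}
  For a field $\zeta$ of antisymmetric matrices, define the divergence free
  vector field $(\mathcal B\zeta)_j=B\Delta^{-1}\partial_i\zeta_{ij}$. Then
  $\mathcal B\omega=Bv=Bu$, so $Bu(t_0)=\varphi_1+\varphi_2$ with
  \[
    \varphi_1=\mathcal B\bigl(\mathbf 1_\Omega\,\omega(t_0)\bigr),\qquad
    \varphi_2=\mathcal B\bigl(\mathbf 1_{\Omega^c}\,\omega(t_0)\bigr).
  \]
  The dual Sobolev inequality, H\"older's inequality and \eqref{e:strain}
  give
  \[
    \|\varphi_1\|
      \leq C\|\mathbf 1_\Omega\,\omega(t_0)\|_{L^{2d/(d+2)}}
      \leq C|\Omega|^{1/d}N.
  \]
  It is therefore enough to prove that $\|\varphi_1\|>\frac1{10}$.

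  Suppose the contrary. Since $\|P_{>K}u\|\leq\sqrt2$, we have
  $\|\varphi_2\|\leq2$ and, by \eqref{e:band},
  \begin{equation}\label{e:pair}
    \scalar{u(t_0),\varphi_2}\geq\frac13-\frac{\sqrt2}{10}>\frac16.
  \end{equation}
  The operator $\nabla\mathcal B$ has order zero. A smooth dyadic partition
  of its symbol splits it into at most $C\ell$ convolutions, each with a
  kernel of norm at most $C$ in $L^1(\R^d)$. By the definition of $\Omega$,
  \[
    \|\nabla\varphi_2\|_{L^\infty}\leq C\ell R^{-\gamma}N^\alpha.
  \]
  Now test \eqref{e:ns} on $[t_0,T]$ against the time independent field
  $\varphi_2$, whose spectrum lies in $K<|k|<Q/2$. By \eqref{e:left} and
  \eqref{e:F2},
  \begin{align*}
    \scalar{u(t_0),\varphi_2}
      &\leq|\scalar{u(T),\varphi_2}|
        +\tau\|u_0\|^2\|\nabla\varphi_2\|_{L^\infty}
        +2\int_{t_0}^T\|LP_{\leq Q}u\|\,dt\\
      &\lessapprox R^{-1/2}+R^{2\eta-\gamma}+R^{-3/8}.
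  \end{align*}
  Since $2\eta<\gamma$, this contradicts \eqref{e:pair} for large $R$.
\end{proof}

It remains to follow the particles that start in $\Omega$.

\begin{proof}[Proof of Theorem~\ref{t:step}]
  Let $\Psi_t$ be the flow of $v$, with $\Psi_{t_0}$ the identity. Define
  \[
    \Sigma(x)=\int_{t_0}^T|\nabla v(t,\Psi_t(x))|\,dt,\qquad
    f_i(x)=\int_{t_0}^T|F^{(i)}(t,\Psi_t(x))|\,dt,\quad i=1,2.
  \]
  The flow preserves volume. By Minkowski's inequality and
  Lemma~\ref{l:errors},
  \begin{equation}\label{e:lagr}
    \|\Sigma\|\leq CMN^{-d/2},\quad
    \|f_1\|_{L^1}\lessapprox R^{-\sigma/4}N^{\alpha-d},\quad
    \|f_2\|\lessapprox R^{-1/4}N^{\alpha-d/2}.
  \end{equation}
  We apply Gronwall's lemma to \eqref{e:vort} along a trajectory, backwards
  from $T$, and get
  \[
    |\omega(t_0,x)|
      \leq e^{2\Sigma(x)}\bigl(\|\omega(T)\|_{L^\infty}+f_1(x)+f_2(x)\bigr).
  \]
  Let $\lambda=\frac13R^{-2\gamma}N^\alpha$. By \eqref{e:final},
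  $\|\omega(T)\|_{L^\infty}\leq\lambda$ for large $R$. Therefore
  \[
    \Omega\subset\bigl\{\Sigma>\tfrac\gamma2\log R\bigr\}
      \cup\{f_1>\lambda\}\cup\{f_2>\lambda\}.
  \]
  Recall that $M=\kappa\log R$. Lemma~\ref{l:volume}, Chebyshev's inequality
  and \eqref{e:lagr} give
  \[
    c_4\leq N^d|\Omega|
      \leq C\kappa^2
        +C(\log R)^C\bigl(R^{2\gamma-\sigma/4}+R^{4\gamma-1/2}\bigr).
  \]
  Both exponents of $R$ are negative. Choose $\kappa$ so that
  $C\kappa^2\leq c_4/2$, and then $R_0$ large. The last inequality fails,
  so \eqref{e:contra} cannot hold for any $T$.
\end{proof}

\section{Iterating the recursive inequality}\label{s:iteration}

We first combine Theorem~\ref{t:step} and Lemma~\ref{l:halving} over a long
block of shells. The theorem is used while the amplitude is not too small,
and the lemma afterwards.

\begin{proposition}\label{p:block}
  There are $c_5$ and $J_0$, depending only on $d$, with the following
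  property. Assume $\|u_0\|\leq1$ and $\mu(k)\leq(1+|k|)^\alpha$. Let
  $J\geq J_0$, $K\geq1$ and $\nu$ satisfy
  \[
    \frac1{J(\log J)^3}\leq\nu\leq\frac1J,\qquad E_K(0)\leq J^{-4},
  \]
  and let the dissipation have strength $\nu$ up to $4^JK$. Then at least
  one of the following holds:
  \begin{enumerate}
    \item[\textup{(a)}] $A(2^JK)\leq A(K)-c_5\,\nu J\log J$;
    \item[\textup{(b)}] $A(4^JK)\leq J^{-3/2}$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $a_*=J^{-\eta/2}$.

  \medskip\noindent\textbf{Case 1.} Suppose that $A(2^JK)\geq a_*$. Given
  $K_1\in[K,2^{J/2}K]$, set $a=A(K_1)\in[a_*,1]$, $R=a/\nu$ and
  $\ell=(\log R)^2$. For large $J$,
  \[
    J^{1/2}\leq R\leq J^2,\qquad
    1\leq\ell\leq J/2,\qquad
    a^{-1}\leq R^\eta,\qquad
    a^{-2}E_{K_1}(0)\leq\tfrac1{10}.
  \]
  So the solution rescaled by $a$ satisfies the assumptions of
  Theorem~\ref{t:step} at frequency $K_1$. Using $\sqrt{1-x}\leq1-x/2$, we
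  obtain
  \[
    A(2^\ell K_1)\leq a-\frac\kappa2\,\nu\ell\log R
      \leq A(K_1)-\frac\kappa4\,\nu\ell\log J.
  \]
  Start from $K_1=K$ and repeat the step until the frequency exceeds
  $2^{J/2}K$. The last frequency reached is at most $2^JK$, and the lengths
  $\ell$ add up to at least $J/2$. This gives (a) with $c_5=\kappa/8$.

  \medskip\noindent\textbf{Case 2.} Suppose that $A(2^JK)<a_*$. Starting
  from frequency $2^JK$, we apply Lemma~\ref{l:halving} successively with
  $a_i=2^{-i}a_*$ and $\ell_i=C_2(1+a_i/\nu)$, for all $i\geq0$ such that
  $a_i>J^{-3/2}$. The condition on the datum holds because
  $J^{-4}\leq a_i^2/10$. For large $J$,
  \[
    \sum_i\ell_i\leq C\bigl(\log J+J^{1-\eta/2}(\log J)^3\bigr)\leq J,
  \]
  so all the frequencies involved are at most $4^JK$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  After rescaling by a large constant we may assume that $\|u_0\|\leq1$ and
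  \[
    \frac{|k|^\alpha}{g(|k|)}\leq\mu(k)\leq(1+|k|)^\alpha,
  \]
  where $g$ is a constant multiple of $G^2$. By \eqref{e:mono}, for all
  large $K$ the dissipation has strength $1/g(K)$ up to $K$.

  Let $J$ run over $3,3^2,3^3,\dots$, and set
  $\nu_J=\min\{1/J,1/g(2^{3J})\}$. Since
  \[
    \int_{2^{3J}}^{2^{9J}}\frac{\log\log s}{s\,g(s)}\,ds
      \leq C\,\frac{J\log J}{g(2^{3J})},
  \]
  condition \eqref{e:new} implies $\sum_J\nu_JJ\log J=\infty$. (If
  $\nu_J=1/J$ infinitely often, the divergence is obvious.) Call $J$
  \emph{good} if $\nu_J\geq J^{-1}(\log J)^{-3}$. The other terms of the
  series add up to at most $\sum_J(\log J)^{-2}<\infty$, so
  \begin{equation}\label{e:diverge}
    \sum_{J\text{ good}}\nu_JJ\log J=\infty.
  \end{equation}

  For every large good $J$, Proposition~\ref{p:block} applies with $K=2^J$
  and $\nu=\nu_J$, because $E_{2^J}(0)\leq4^{-J}\|\nabla u_0\|^2$. The
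  intervals $[2^J,2^{2J}]$ are disjoint, and $A$ is non--increasing with
  values in $[0,1]$. By \eqref{e:diverge}, alternative (a) fails for
  infinitely many good $J$. For such a $J$, large enough,
  \[
    A(2^{3J})\leq J^{-3/2}\leq c_3\nu_J,\qquad
    \|\nabla^{d+2}u_0\|\leq c_3\nu_J2^{3J(d+2)}.
  \]
  Lemma~\ref{l:criterion}, with $K=2^{3J}$, gives $T_\star=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
  Let $J=1/\epsilon$, which we take large in terms of $d$ and $\theta$. Set
  $c_\star=2^{-9}c_5$ and rescale by $a=c_\star J\log J\geq1$. Then
  $\|u_0\|\leq1$ and $\mu(k)=|k|^{\alpha-2\epsilon}/a\leq(1+|k|)^\alpha$.
  For every $K\geq1$ the dissipation has strength
  $\nu(K)=K^{-2\epsilon}/a$ up to $K$, and
  \[
    E_K(0)\leq K^{-2\theta}\|u_0\|_{\dot H^\theta}^2\leq(2^J/K)^{2\theta}.
  \]
  Proposition~\ref{p:block} applies with $K=4^J$ and
  $\nu=\nu(16^J)=2^{-8}/a$. Here $c_5\nu J\log J=2$, so (a) is impossible
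  and $A(16^J)\leq J^{-3/2}$.

  Put $\ell=\max\{2C_2,1/\theta\}$, $K_i=2^{i\ell}16^J$ and
  $a_i=2^{-i}J^{-3/2}$. For large $J$ we have $2\epsilon\ell\leq1$, so that
  $\nu(K_{i+1})\geq2^{-i-1}\nu$. Hence, for large $J$ and all $i\geq0$,
  \[
    a_i\leq c_3\,\nu(K_{i+1}),\qquad
    E_{K_i}(0)\leq4^{-i}2^{-6\theta J}\leq a_i^2/10.
  \]
  By Lemma~\ref{l:halving} and induction,
  $A(K_i)\leq a_i\leq c_3\nu(K_i)$ for all $i$. Since
  $\nu(K_i)K_i^{d+2}\to\infty$, Lemma~\ref{l:criterion} applies at $K_i$
  for large $i$.
\end{proof}

\appendix
\section{The threshold of the shell model}\label{s:shell}

We check that our theorems cannot be deduced from the shell model of
\cite{BMR}. With $g=G^2$, that model is
\begin{equation}\label{e:shell}
  \frac d{dt}X_n^2=-\chi_n(t)X_n^2+\sum_{i,j}\phi_{(i,j,n)}(t)X_iX_jX_n,
  \qquad n\geq0.
\end{equation}
The sum is over the triples whose two largest indices differ by at most
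$2$. The coefficients are arbitrary functions of time such that
\[
  \chi_n\geq\frac{c\,2^{\alpha n}}{g(2^{n+1})},\qquad
  |\phi_{(i,j,n)}|\leq C2^{\alpha\min\{i,j,n\}},\qquad
  \phi_{(i,j,n)}=-\phi_{(i,n,j)}.
\]

\begin{proposition}
  Let $g$ be non--decreasing, with $S=\sum_{n\geq0}1/g(2^n)<\infty$. There
  are admissible coefficients and a solution of \eqref{e:shell}, with
  $X_0(0)=1+2^{\alpha-1}\pi S$ and $X_n(0)=0$ for $n\geq1$, such that
  $\sup_n2^{sn}X_n$ blows up in finite time for every $s>0$.
\end{proposition}
\begin{proof}
  We build the solution in consecutive stages. In stage $n$ the only
  non--zero components are $X_n=r\cos\vartheta$ and
  $X_{n+1}=r\sin\vartheta$, where $\vartheta$ goes from $0$ to $\pi/2$ and
  \[
    \vartheta'=2^{\alpha n}r,\qquad r'=-\frac{2^{\alpha(n+1)}}{g(2^n)}\,r.
  \]
  This is \eqref{e:shell} with $\chi_n=\chi_{n+1}=2^{\alpha(n+1)+1}/g(2^n)$
  and
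  \[
    \phi_{(n,n,n+1)}=2^{\alpha n+1}\cos\vartheta,\qquad
    \phi_{(n+1,n,n+1)}=2^{\alpha n+1}\sin\vartheta.
  \]
  We extend $\phi$ by antisymmetry and then by zero, and give the other
  $\chi_j$ any admissible values. During stage $n$ the radius $r$ drops by
  $2^{\alpha-1}\pi/g(2^n)$. Hence $r\geq1$ throughout, and stage $n$ lasts
  at most $\frac\pi22^{-\alpha n}$. All stages are completed in finite
  time, and $X_{n+1}\geq1$ at the end of stage $n$.
\end{proof}

The sum $S$ is finite exactly when \eqref{e:bmr} fails. For
$g(s)=s^{2\epsilon}$ it is of order $1/\epsilon$, which is smaller than the
size $c_\star\epsilon^{-1}\log\epsilon^{-1}$ allowed by
Theorem~\ref{t:power} when $\epsilon$ is small.

\end{document}
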